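\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}

\begin{document}

\title{Cycles, Orderings, and the Cost of Bailouts\\ in Financial Networks: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jackson and Pernoud showed that the cheapest bailout ruling out self-fulfilling defaults is strongly NP-hard to find, and that a greedy policy spends at most half of the banks' total shortfall. We give short proofs of these results and of the characterizations of multiplicity and solvency behind them. A bailout amounts to an ordering of the banks. When banks have no capital buffers, an ordering costs exactly the debts that point backward in it, so the problem is minimum feedback arc set. This reduction has no gadgets and preserves approximation ratios. The cost bound holds because each dollar that the greedy policy spends removes two dollars of shortfall. The cheaper of any ordering and its reverse meets the same bound. For the multi-step greedy policy, the original formula for indirect values counts some benefits more than once, and an example shows that the bound requires this to be corrected.

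\medskip
\noindent\textsc{JEL Classification Codes:} C63, D85, G28, G33

\noindent\textsc{Keywords:} Financial Networks, Bailouts, Equilibrium Multiplicity, Feedback Arc Set
\end{abstract}

\section{Introduction}

A bank that has not been paid may be unable to pay. When Bank A is waiting for Bank B and Bank B is waiting for Bank A, both can fail even though their debts could have been settled against each other. A regulator can end such a freeze by injecting capital. Since a rescued bank repays its creditors, each rescue changes the price of the next, and the regulator has to decide where to begin.

\citet{JP}, henceforth JP, study this problem in a general network of debts. They tie the multiplicity of equilibria to cycles, and characterize when all banks are solvent. Their main results concern the cheapest bailout that excludes self-fulfilling defaults. Finding it is strongly NP-hard, and yet a greedy policy always succeeds for at most half of the total shortfall. This paper gives short proofs of these four results, which are Propositions 1--4 both there and here.\footnote{Numbering and formulas refer to the May 2023 draft of JP on arXiv, which we have not compared with the journal text. We do not revisit their analysis of particular network shapes.}

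There are three simplifications.

First, and most importantly, hardness follows from one identity. JP reduce from the largest minimal vertex cover problem. They argue that an optimal policy rescues a vertex cover, that the cover is minimal, and that its size determines its cost, and they then invoke \citet{BDP}. All of these steps can be dropped. A bailout is an ordering in which each bank receives whatever it still lacks once the banks before it have paid. A bank with no capital buffer lacks exactly what the banks after it owe it. So the regulator pays for the debts that point backward, and minimizing those is the feedback arc set problem of \citet{Karp} on the same graph.

Second, the bound on the optimal cost needs no analysis of an algorithm: an ordering and its reverse together cost at most the total shortfall. For the greedy policy itself we keep JP's averaging inequality, but replace their induction over networks by tracking one number, the shortfall that remains. This treats all depths of look-ahead at once.

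Third, the existence of multiple equilibria follows from funding a single cycle, with no classification of the other banks. The characterization of solvency follows from walking back along unpaid debts, with no induction on the number of cycles.

One definition has to be corrected. When the greedy policy looks two or more steps ahead, the formula in JP's appendix can credit a rescue with covering the same shortfall several times. With that formula the bound of one half is false (Section \ref{sec:double}). We prove it with each shortfall counted once, which changes nothing for the one-step policy. For the formula as printed we prove a bound of two thirds.

The model descends from \citet{EN} and \citet{RV}. Hardness results for other bailout objectives appear in \citet{EW} and \citet{KKZ}. The work closest to ours is JP's own. They observe that bailouts can be described by ordered lists, and Proposition 8 of their online appendix describes optimal guarantees in exactly balanced networks as the cheapest sets of debts meeting every cycle. They do not use this to obtain hardness.

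The bailout problem is also a form of the least cost influence problem \citep{CGRV,GRZ}. \citet{CGRV} prove hardness through a gadget reduction from target set selection, and give a cost bound that implies the bound of one half on unweighted undirected graphs. \citet{CDF} prove the ordering formula (\ref{order}) below for weighted directed graphs, use reversed orderings to obtain a duality on undirected graphs, and leave their complexity proof to later work.

Finally, orderings are the ``divide and conquer'' schemes of contract theory \citep{Segal,BW}, and \citet{HMS} use feedback arc sets to prove hardness of a sequential pricing problem. Comparing an ordering with its reverse is the folklore way to find an acyclic subgraph with half of the arcs. We claim none of these devices as new. Our point is that they suffice for JP's results.

\section{A Model of Interbank Debt}

\subsection{Banks and Their Balance Sheets}

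The banks are $N=\{1,\dots,n\}$, and node $0$ stands for outside creditors. Bank $i$ holds outside assets $p_i\ge0$. Bank $j$ owes $D_{ij}\geq0$ to $i\in N\cup\{0\}$, with $D_{jj}=0$. For $S\subseteq N$, write
\[
D_i(S)=\sum_{j\in S}D_{ij},\qquad D_i^A=D_i(N),\qquad D_i^L=\sum_{j\in N\cup\{0\}}D_{ji},\qquad s_i=(D_i^L-p_i)^+ .
\]
We call $s_i$ the \emph{shortfall} of bank $i$. The network is \emph{weakly balanced} if $p_i+D_i^A\ge D_i^L$ for every bank, that is, if $s_i\le D_i^A$. It is \emph{exactly balanced} if $p_i+D_i^A=D_i^L$ for every bank.

There is an arc $j\to i$ whenever $D_{ij}>0$, and $j$ is then a \emph{debtor} of $i$. Paths and cycles are directed. A nonempty set of banks that contains a debtor of each of its members contains a cycle: step from bank to debtor until some bank repeats.

\subsection{Defaults and Equilibria}

Given bank values $\mathbf V$, a bank $j$ with $D_j^L>0$ pays $\min\{D_j^L,(V_j+D_j^L)^+\}$, divided among its creditors in proportion to their claims. Let $A_i(\mathbf V)$ be $p_i$ plus what $i$ receives. An \emph{equilibrium} solves
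\begin{equation}\label{eq}
V_i=A_i(\mathbf V)-D_i^L-\beta_i(\mathbf V,\mathbf p)\,\mathbf 1\{A_i(\mathbf V)<D_i^L\}\qquad\text{for all } i\in N.
\end{equation}
The \emph{failure costs} $\beta_i$ are nonnegative and bounded, and $A_i-\beta_i$ is nondecreasing in $\mathbf V$. In equilibrium, a bank with $A_i\ge D_i^L$ is \emph{solvent} and pays in full. Any other bank \emph{defaults} and pays $(A_i-\beta_i)^+$.

A monotone map of a complete lattice to itself has a least and a greatest fixed point \citep{Tarski}, so there are a \emph{worst} and a \emph{best} equilibrium.

Failure costs are \emph{canonical} if $\beta_i=b+aA_i$ with $b\ge0$ and $a\in[0,1]$, and \emph{full} if $\beta_i=A_i$. Under full costs a defaulting bank pays nothing. The sets of solvent banks in the various equilibria are then the fixed points of the monotone map
\[
T(S)=\{i\in N: D_i(S)\ge s_i\},
\]
and the increasing chain $\emptyset\subseteq T(\emptyset)\subseteq T(T(\emptyset))\subseteq\cdots$ ends at the worst one.

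\section{Multiple Equilibria and Self-Fulfilling Defaults}

\subsection{Cycles and Multiplicity}

Call a default \emph{additional} if it does not occur in the best equilibrium. All proofs are in the appendices.

\begin{proposition}\label{mult}
Let each $\beta_i$ depend on $\mathbf V$ only through $V_i$ and the values of banks with a path to $i$, and let it be a contraction in $V_i$.
\begin{itemize}
\item[(i)] A network without cycles has a unique equilibrium.
\item[(ii)] In a network with a cycle, some $\mathbf p$ and some such failure costs make the best and worst equilibria differ.
\item[(iii)] The defaults of the best equilibrium occur in every equilibrium. Each additional default lies on a cycle of additional defaults, or on a path leading out of such a cycle or out of a default of the best equilibrium. Under canonical costs, every equilibrium other than the best has a cycle of defaulting banks.\footnote{For general costs the collection of defaulting cycles can be empty. Take $D_{21}=1$, $D_{12}=2$, $\mathbf p=(1,0)$, $\beta_1=0$ and $\beta_2=\mathbf 1\{V_1<1\}$. Both $(1,-1)$ and $(0,-2)$ are equilibria, and only Bank 2 defaults in either.}
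\end{itemize}
\end{proposition}

\subsection{When All Banks Are Solvent}

From here on failure costs are full, as in JP, except in Section \ref{sec:partial}. A set of banks is \emph{iteratively strongly solvent} if its members can be listed so that each is owed at least its shortfall by those listed before it.\footnote{JP list the banks in layers. Splitting the layers into single banks gives the same notion.}

\begin{lemma}\label{list}
The banks that are solvent in the worst equilibrium form an iteratively strongly solvent set, and it contains every other such set.
\end{lemma}

\begin{proposition}\label{solv}
Weak balance is necessary and sufficient for the best equilibrium to have no defaults. The worst equilibrium has no defaults exactly when the network is weakly balanced and some iteratively strongly solvent set meets every cycle.
\end{proposition}

The reason is that a weakly balanced bank can default only if one of its debtors does.

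\section{Minimum Bailouts}

\subsection{Bailouts as Orderings}

The regulator replaces $\mathbf p$ by $\mathbf p+\mathbf t$, where $\mathbf t\ge\mathbf 0$, at cost $\sum_it_i$. The bailout $\mathbf t$ \emph{succeeds} if no bank then defaults in the worst equilibrium. Let OPT be the least cost of a successful bailout.

JP also pose the problem for any given equilibrium, by holding its solvent banks solvent and taking the worst outcome for the others. This is the same problem on a smaller network. Delete the solvent banks, add their payments to the outside assets of the rest, and treat debts to them as outside debts. Doing so preserves weak balance and raises no shortfall.

Apply Lemma \ref{list} to $\mathbf p+\mathbf t$. It says that $\mathbf t$ succeeds if and only if some ordering $\prec$ of $N$ satisfies $t_i+\sum_{j\prec i}D_{ij}\ge s_i$ for all $i$. Therefore
\begin{equation}\label{order}
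\mathrm{OPT}=\min_{\prec}C(\prec),\qquad\text{where}\qquad C(\prec)=\sum_{i\in N}\Big(s_i-\sum_{j\prec i}D_{ij}\Big)^+ .
\end{equation}
For example, let two banks owe each other $3$, with $\mathbf p=(2,0)$. Starting with Bank 1 costs $1$, and starting with Bank 2 costs $3$.

\subsection{The Hardness of Finding a Minimum Bailout}

\begin{proposition}\label{hard}
Deciding whether some successful bailout fits within a given budget is strongly NP-hard, and hence so is finding a cheapest one. This holds even for exactly balanced networks in which every interbank debt equals one.
\end{proposition}

Exact balance gives $s_i=D_i^A$, so the positive parts in (\ref{order}) disappear:
\begin{equation}\label{back}
C(\prec)=\sum_{i\in N}\ \sum_{j\succ i}D_{ij}.
\end{equation}
With unit debts, this is the number of arcs that point backward in the ordering. A set of arcs whose removal leaves a directed graph acyclic is a \emph{feedback arc set}. The only complexity result needed is that deciding whether a directed graph has such a set of size at most $m$ is NP-complete \citep{Karp}.

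\subsection{A Bound on the Cost of Bailouts}

Every successful bailout gives bank $i$ at least $(s_i-D_i^A)^+$. Like JP, we suppose that these amounts have already been paid, so that the network is weakly balanced.

When the banks in $S$ have been made solvent, the remaining shortfall of a bank $i\notin S$ is $r_i(S)=(s_i-D_i(S))^+$. Put $r_i(S)=0$ for $i\in S$, and let $R(S)=\sum_ir_i(S)$. These quantities fall weakly as $S$ grows.

Rescuing a bank $j\notin S$ costs $r_j(S)$ and starts the cascade
\[
S_j^1=S\cup\{j\},\qquad S_j^{\ell+1}=S_j^\ell\cup T(S_j^\ell).
\]
The \emph{$k$th-step indirect value} of the rescue is the amount of other banks' shortfall that it removes in $k$ steps:
\begin{equation}\label{value}
x_j^k=R(S)-r_j(S)-R(S_j^k).
\end{equation}
In particular, $x_j^k\ge x_j^1=\sum_{i\notin S}\min\{D_{ij},r_i(S)\}$.

The \emph{greedy policy} starts with the set $S$ of banks that are solvent in the given equilibrium. While $S\ne N$, it rescues a bank $j\notin S$ that maximizes $x_j^k/r_j(S)$, lets the cascade run to its end, and updates $S$. The denominators are positive because $T(S)\subseteq S$ at the start of each round.

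\begin{proposition}\label{half}
Let the network be weakly balanced.
\begin{itemize}
\item[(i)] For every $k\ge1$, every equilibrium, and every way of breaking ties, the greedy policy makes all banks solvent at a cost of at most $\frac12\sum_is_i$. The sum can be restricted to the banks that default in that equilibrium.
\item[(ii)] Any ordering $\prec$ and its reverse $\succ$ satisfy $C(\prec)+C(\succ)\le\sum_is_i$.
\end{itemize}
Either part gives $\mathrm{OPT}\le\frac12\sum_is_i$, and some networks attain this bound.
\end{proposition}

\section{Discussion}

Nothing in this section is used in proving Propositions \ref{mult}--\ref{half}.

\subsection{Approximation}

In the networks used for Proposition \ref{hard}, OPT equals the size of a smallest feedback arc set. Moreover, any successful $\mathbf t$ yields a feedback arc set of size at most $\sum_it_i$, namely the backward arcs of the order in which banks become solvent. So the reduction preserves approximation ratios.\footnote{JP's reduction does not. On a graph with edge set $E$ its optimal cost is $|E|-m/2$, where $m\le|E|$ is the size of a largest minimal cover, so the cost always lies between $|E|/2$ and $|E|$. On the other hand, it shows hardness for symmetric debts, which ours does not.}

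The standard reductions to feedback arc set from vertex cover and from directed feedback vertex set also preserve these ratios. Since vertex cover is NP-hard to approximate within a factor of $1.36$ \citep{DS}, so is OPT. A recent preprint \citep{OAI} announces that directed feedback vertex set is NP-hard to approximate within any constant factor, which gives the same conclusion for OPT.

\subsection{Partial Payments}\label{sec:partial}

The transfers in (\ref{order}) succeed under any failure costs, since partial payments can only help. So the bound on OPT holds in general. JP remark that their complexity results need only positive failure costs. For canonical costs, the same reduction confirms this.

\begin{proposition}\label{partial}
Fix rational $a\in[0,1]$ and $b\ge0$, not both zero. The bailout problem is strongly NP-hard under the failure costs $\beta_i=b+aA_i$.
\end{proposition}

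\subsection{Counting Indirect Values Once}\label{sec:double}

Let $I^\ell=S_j^{\ell+1}\setminus S_j^\ell$ be the $\ell$th wave of the cascade started by $j$. The formula in JP's appendix is
\begin{equation}\label{printed}
\tilde x_j^k=x_j^1+\sum_{\ell=1}^{k-1}\ \sum_{i\notin S_j^{\ell+1}}\ \sum_{h\in I^\ell}\min\{D_{ih},r_i(S_j^\ell)\}.
\end{equation}
Moving the sum over $h$ inside the minimum gives (\ref{value}). The two agree for $k=1$. For larger $k$, formula (\ref{printed}) lets several banks in one wave each take credit for the same shortfall.

This matters, as the following weakly balanced network shows.
\begin{center}
\begin{tabular}{clcc}
\hline
Bank & Liabilities of each bank & $p_i$ & $s_i$\\
\hline
1, 2, 3 & $4$ to each of the other two, and $2$ to Bank 4 & 2 & 8\\
4 & $1$ to each of Banks 5--8, and $2$ to node $0$ & 0 & 6\\
5, 6, 7, 8 & $1$ to Bank 9 & 0 & 1\\
9 & $1$ to node $0$ & 0 & 1\\
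\hline
\end{tabular}
\end{center}
All banks default in the worst equilibrium, and the total shortfall is $35$. For every $k\ge2$, the ratios $\tilde x_j^k/r_j$ in the four rows are $10/8$, $8/6$, $1$ and $0$. Bank 4 comes first because the shortfall of Bank 9 is counted four times. Rescuing it costs $6$ and clears Banks 4--9. The first three banks then cost $8+4$, for a total of $18>35/2$. A weaker guarantee survives.

\begin{proposition}\label{twothirds}
In a weakly balanced network, the greedy policy that uses (\ref{printed}) in place of (\ref{value}) costs at most $\frac23\sum_is_i$.
\end{proposition}

\begin{thebibliography}{99}\small

\bibitem[Bernstein and Winter(2012)]{BW}
Bernstein, S. and E. Winter (2012): ``Contracting with Heterogeneous Externalities,'' \emph{American Economic Journal: Microeconomics}, 4(2), 50--76.

\bibitem[Boria et~al.(2015)]{BDP}
Boria, N., F. Della Croce, and V. Th. Paschos (2015): ``On the Max Min Vertex Cover Problem,'' \emph{Discrete Applied Mathematics}, 196, 62--71.

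\bibitem[Como et~al.(2026)]{CDF}
Como, G., S. Durand, and F. Fagnani (2026): ``Intervention Problems in the Linear Threshold Model: A General Formulation and New Results,'' arXiv:2609.17146.

\bibitem[Cordasco et~al.(2015)]{CGRV}
Cordasco, G., L. Gargano, A. A. Rescigno, and U. Vaccaro (2015): ``Optimizing Spread of Influence in Weighted Social Networks via Partial Incentives,'' arXiv:1512.06372.

\bibitem[Dinur and Safra(2005)]{DS}
Dinur, I. and S. Safra (2005): ``On the Hardness of Approximating Minimum Vertex Cover,'' \emph{Annals of Mathematics}, 162, 439--485.

\bibitem[Egressy and Wattenhofer(2021)]{EW}
Egressy, B. and R. Wattenhofer (2021): ``Bailouts in Financial Networks,'' arXiv:2106.12315.

\bibitem[Eisenberg and Noe(2001)]{EN}
Eisenberg, L. and T. H. Noe (2001): ``Systemic Risk in Financial Systems,'' \emph{Management Science}, 47, 236--249.

\bibitem[G\"unne\c{c} et~al.(2020)]{GRZ}
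G\"unne\c{c}, D., S. Raghavan, and R. Zhang (2020): ``Least-Cost Influence Maximization on Social Networks,'' \emph{INFORMS Journal on Computing}, 32, 289--302.

\bibitem[Hartline et~al.(2008)]{HMS}
Hartline, J., V. S. Mirrokni, and M. Sundararajan (2008): ``Optimal Marketing Strategies over Social Networks,'' \emph{Proceedings of the 17th International Conference on World Wide Web}, 189--198.

\bibitem[Jackson and Pernoud(2024)]{JP}
Jackson, M. O. and A. Pernoud (2024): ``Credit Freezes, Equilibrium Multiplicity, and Optimal Bailouts in Financial Networks,'' \emph{Review of Financial Studies}, doi:10.1093/rfs/hhad096; arXiv:2012.12861.

\bibitem[Kanellopoulos et~al.(2022)]{KKZ}
Kanellopoulos, P., M. Kyropoulou, and H. Zhou (2022): ``Optimal Bailouts and Strategic Debt Forgiveness in Financial Networks,'' arXiv:2202.10986.

\bibitem[Karp(1972)]{Karp}
Karp, R. M. (1972): ``Reducibility among Combinatorial Problems,'' in \emph{Complexity of Computer Computations}, Plenum, 85--103.

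\bibitem[OpenAI(2026)]{OAI}
OpenAI (2026): ``Constant-Factor Hardness of Directed Feedback Vertex Set,'' preprint, github.com/openai/math.

\bibitem[Rogers and Veraart(2013)]{RV}
Rogers, L. C. G. and L. A. M. Veraart (2013): ``Failure and Rescue in an Interbank Network,'' \emph{Management Science}, 59, 882--898.

\bibitem[Segal(2003)]{Segal}
Segal, I. (2003): ``Coordination and Discrimination in Contracting with Externalities: Divide and Conquer?'' \emph{Journal of Economic Theory}, 113, 147--181.

\bibitem[Tarski(1955)]{Tarski}
Tarski, A. (1955): ``A Lattice-Theoretical Fixpoint Theorem and Its Applications,'' \emph{Pacific Journal of Mathematics}, 5, 285--309.

\end{thebibliography}

\appendix

\section{Proofs}

\pf{Proposition \ref{mult}}
(i) Order the banks so that debtors precede their creditors, and suppose that two equilibria first differ at bank $i$. They agree on all banks with a path to $i$, so they give the same $A_i$. If $i$ is solvent, (\ref{eq}) determines $V_i$. If not, both values of $V_i$ are fixed points of the same contraction. Either way they agree, a contradiction.

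(ii) Take full failure costs, which depend only on the values of a bank's debtors. Let $K$ be a simple cycle, and let $\pi(i)$ be the debtor of $i$ along $K$. Set $p_i=(D_i^L-D_{i\pi(i)})^+$ on $K$ and $p_i=0$ elsewhere. Every bank that owes anything has $p_i<D_i^L$, so there is an equilibrium in which nothing is paid and all of $K$ defaults. But $K\subseteq T(K)$, so iterating $T$ from $K$ leads to an equilibrium in which all of $K$ is solvent.

(iii) Values are highest in the best equilibrium, so its defaults always occur. An additional defaulter receives less than in the best equilibrium, so it has a defaulting debtor. Step to that debtor, and continue for as long as the bank reached is an additional defaulter. The walk either reaches a default of the best equilibrium or closes a cycle of additional defaults.

Under canonical costs, a bank's value and payments are functions of its receipts. In an equilibrium other than the best, the set of banks that pay less than in the best is therefore nonempty, and it contains a debtor of each of its members. So it contains a cycle, and all of its members default. \qed

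\pf{Lemma \ref{list}}
List the solvent banks in the order in which they enter the chain $\emptyset\subseteq T(\emptyset)\subseteq\cdots$, breaking ties arbitrarily. This shows that they are iteratively strongly solvent. In any iteratively strongly solvent set, the first member to default on its list would be paid by all of its predecessors, and so would be solvent. \qed

\pf{Proposition \ref{solv}}
Some equilibrium has no defaults if and only if $T(N)=N$, which is weak balance. If the worst equilibrium has no defaults, then $N$ is iteratively strongly solvent by Lemma \ref{list}, and it meets every cycle. If it has defaults and the network is weakly balanced, then each defaulter has a defaulting debtor, so some cycle consists of defaulters. By Lemma \ref{list}, no iteratively strongly solvent set meets that cycle. \qed

\pf{Proposition \ref{hard}}
Given a directed graph on $N$ without loops or parallel arcs, let each arc $j\to i$ be a debt of $1$ from $j$ to $i$. Give each bank outside assets equal to its out-degree and an outside debt equal to its in-degree.\footnote{Node $0$ can be replaced by one more bank that owes nothing, at the price of making that bank only weakly balanced.} The network is exactly balanced, and its data are integers at most $n$. By (\ref{order}) and (\ref{back}), OPT is the least number of backward arcs in an ordering of the graph.

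That number is the size of a smallest feedback arc set. Indeed, deleting the backward arcs of an ordering leaves no cycle. Conversely, once a feedback arc set is deleted, the remaining graph has an ordering with no backward arcs. So a budget of $m\le n^2$ suffices if and only if the graph has a feedback arc set of size at most $m$. \qed

\pf{Proposition \ref{half}}
(i) Consider any round, and write $r_i=r_i(S)$. For $i\notin S$, weak balance gives $\sum_{j\notin S}D_{ij}\ge r_i$, and capping each term at $r_i$ preserves this inequality. Summing over $i$,
\begin{equation}\label{avg}
\sum_{j\notin S}x_j^1=\sum_{i\notin S}\sum_{j\notin S}\min\{D_{ij},r_i\}\ \ge\ \sum_{i\notin S}r_i .
\end{equation}
Since $x_j^k\geq x_j^1$, the largest ratio $x_j^k/r_j$ is at least one. By (\ref{value}), the round therefore costs $r_j$ and lowers $R$ by at least $r_j+x_j^k\ge2r_j$. As $R$ ends at zero, the total cost is at most half of its initial value, and that value is at most the sum of the defaulting banks' shortfalls. The order in which banks join $S$ shows that the bailout succeeds.

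(ii) Let bank $i$ be owed $u$ by the banks before it and $v$ by the banks after it. Weak balance gives $u+v\ge s_i$, so $(s_i-v)^+\le\min\{u,s_i\}=s_i-(s_i-u)^+$. Now sum over $i$.

For tightness, take disjoint pairs of banks that owe each other $1$ and have no outside assets. Each pair has shortfall $2$ and costs $1$ in either order. \qed

\section{Proofs for the Discussion}

\pf{Proposition \ref{partial}}
If $b>0$, multiply all amounts in the proof of Proposition \ref{hard} by $b/(2n)$. Every bank then owes less than $b$, so a defaulting bank pays nothing and that proof applies. All numerators and denominators are polynomially bounded.

Now let $b=0$ and $a>0$, and let $f$ be the size of a smallest feedback arc set. Keep the unit debts, and put $L=\lfloor n^3/a\rfloor+1$. Choose outside debts so that $D_i^L=L$, and set $p_i=L-D_i^A$. If each bank $j$ leaves a fraction $z_j$ of its debts unpaid, then bank $i$ has assets
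\[
A_i=L+t_i-\sum_jD_{ij}z_j\ \ge\ L-n .
\]
Its own unpaid fraction is $0$ if $A_i\ge L$, and otherwise it is $1-(1-a)A_i/L\in[a,\,a+n/L]$. This defines a monotone map of $[0,1]^n$ to itself, whose fixed points are the equilibria.

Take an ordering with $f$ backward arcs, and give each bank $a+n/L$ for every backward arc entering it. In any equilibrium, the earliest defaulter in the ordering would have all of its losses covered. So there is none, and $\mathrm{OPT}\le(a+n/L)f$.

Conversely, let $\mathbf t$ succeed. Every nonempty $U\subseteq N$ contains a bank $i$ with $t_i\ge aD_i(U)$. Otherwise the box $\{\mathbf z:z_i\ge a\text{ for all }i\in U\}$ would be mapped into itself, and Tarski's theorem would give an equilibrium in which all of $U$ defaults. Starting from $U=N$, list such a bank, remove it from $U$, and repeat. In the resulting ordering each bank receives at least $a$ for every backward arc entering it, so $\mathrm{OPT}\ge af$.

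For $m\le n^2$ we have $(a+n/L)m<a(m+1)$. Hence a budget of $(a+n/L)m$ suffices if and only if $f\le m$. \qed

\pf{Proposition \ref{twothirds}}
Consider a round in which bank $j$ is chosen with ratio $\rho=\tilde x_j^k/r_j$. By (\ref{avg}), $\rho\ge1$. Let $y$ be the amount of other banks' shortfall that the whole cascade removes. Then $x_j^1\le y$, and the banks $h\ne j$ that become solvent satisfy $\sum_hr_h\le y$. Each such $h$ contributes at most $x_h^1\le\tilde x_h^k\le\rho r_h$ to (\ref{printed}), so
\[
\rho r_j=\tilde x_j^k\le y+\rho y\le2\rho y .
\]
The round thus costs $r_j$ and lowers $R$ by $r_j+y\ge\frac32r_j$. Summing over rounds gives the bound. \qed

\end{document}
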